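\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\ve{\varepsilon}
\def\va{\varphi}
\def\sr{\mathcal S}
\def\B{B^s_{p,q}}
\def\pb{{\bar p}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Mollifiers that characterize a given Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamy and Mironescu identified the kernels $\rho\in L^1$ for which the rate of convergence of $f\ast\rho_\ve$ to $f$ characterizes all the Besov spaces of a given smoothness at once. We treat one space $\B$ at a time, and we allow finite measures as mollifiers. We find a condition on a single test function which is always necessary, and we determine exactly for which dimensions and exponents it is sufficient for every integrable kernel. For probability measures we obtain a complete and explicit answer for all $s$, $p$ and $q$. It is governed by the exponent $\min(p,q,2)$ when $p<\infty$. We also answer a question of Lamy and Mironescu on the one sided estimate for measures.
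\end{abstract}

\tableofcontents

\section{Introduction}

Besov regularity of a function $f$ on $\R^n$ can be read from the speed at which its averages approach it. Let us call \emph{mollifier} any finite complex Borel measure $\mu$ such that $\mu(\R^n)=1$, and write $f\ast\mu_\ve(x)=\int f(x-\ve y)\,d\mu(y)$. Given $s>0$, $1\le p\le\infty$ and $0<q\le\infty$, set
\[
E(f)=\left(\int_0^1\frac1{\ve^{sq+1}}\|f-f\ast\mu_\ve\|_{L^p}^q\,d\ve\right)^{1/q},
\]
with the usual modification if $q=\infty$. We say that $\mu$ \emph{characterizes} $\B$ if the following two estimates hold:
\begin{align}
\|f\|_{\B}&\lesssim\|f\|_{L^p}+E(f),&&\forall\,f\in L^p,\label{low}\\
E(f)&\lesssim\|f\|_{\B},&&\forall\,f\in\B.\label{up}
\end{align}
The choice $q=p<\infty$, $s\notin\N$ corresponds to the fractional Sobolev space $W^{s,p}$.

Our starting point is the work of Lamy and Mironescu \cite{LM} on the case $\mu=\rho\,dx$ with $\rho\in L^1$. They proved that \eqref{low} always holds. Their main theorem \cite[Theorem 1.3]{LM} states that $\rho$ characterizes $\B$ \emph{simultaneously for all} $p,q\ge1$ if and only if
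\begin{equation}\label{LMc}
\int_0^1\frac1{\ve^{s+1}}\|\eta-\eta\ast\mu_\ve\|_{L^1}\,d\ve<\infty
\end{equation}
for some $\eta$ in the Schwartz class $\sr$ with $\int\eta\ne0$. When $\rho\ge0$ and $s<1$, this amounts to $\int|y|^s\rho<\infty$. The theorem does not say which kernels characterize one prescribed space, for instance $W^{s,2}$. That is the problem studied here.

Several older ideas enter our arguments. Shapiro \cite{Sh}, Boman and Shapiro \cite{BS} and Boman \cite{Bo} compared generalized moduli of continuity $\sup_{t\le\ve}\|f\ast\sigma_t\|$ associated with measures $\sigma$. The Tauberian condition \eqref{taub} below and its use through Wiener's lemma come from that theory. The exponent $\min(p,2)$ is familiar from $L^p$ comparison theorems \cite{BS}, and $\min(p,q,2)$ from embeddings between spaces of logarithmic smoothness \cite{CD}. Testing on one function is known to characterize radial Fourier multipliers in certain ranges \cite{GS,HNS}. For sufficient conditions on non smooth kernels, expressed through derivatives of the Fourier transform, see \cite{BC}.

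We begin with the lower estimate. In \cite[Remark 1.2]{LM} it is asked which measures satisfy \eqref{low} for all values of the parameters. Shapiro's method gives the answer.

\begin{theorem}\label{t1}
For a mollifier $\mu$, the following are equivalent.
\begin{enumerate}
\item Estimate \eqref{low} holds for all $s$, $p$, $q$.
\item Estimate \eqref{low} holds for $p=\infty$ and some $s$, $q$.
\item We have
\begin{equation}\label{taub}
\text{for every }\theta\in\mathbb S^{n-1}\text{ there is some }t>0\text{ such that }\widehat\mu(t\theta)\ne1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{taub} is automatic if $\mu\in L^1$, by the Riemann-Lebesgue lemma. For a probability measure, it means that $\mu$ is not carried by a hyperplane through the origin. In item 2 one cannot take $p<\infty$. Indeed, if $n=2$, $\mu=\delta_{e_1}$, $s>1$ and $p<\infty$, then $E(f)<\infty$ forces $\partial_1f=0$ and thus $f=0$, so that \eqref{low} holds trivially.
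\end{remark}

The upper estimate is more delicate, and involves the exponents
\begin{equation}\label{exp}
\pb=\begin{cases}\min(p,2),&\text{if }p<\infty,\\ 1,&\text{if }p=\infty,\end{cases}
\qquad r=\min(\pb,q).
\end{equation}
Fix $\eta\in\sr$ with $\int\eta\ne0$. The substitute for \eqref{LMc} adapted to the single space $\B$ is
\begin{equation}\label{test}
\int_0^1\frac1{\ve^{sr+1}}\|\eta-\eta\ast\mu_\ve\|_{L^{\pb}}^r\,d\ve<\infty.
\end{equation}
It does not depend on $\eta$ (Lemma \ref{disc}). We will also consider the tail condition
\begin{equation}\label{tail}
\int_1^\infty\Big(R^s\,|\mu|(\{|y|>R\})\Big)^r\,\frac{dR}R<\infty.
\end{equation}
Our main result is the following.

\begin{theorem}\label{t2}
Let $s>0$, $1\le p\le\infty$, $0<q\le\infty$, and let $\mu$ be a mollifier.
\begin{enumerate}
\item Estimate \eqref{up} implies \eqref{test}.
\item Assume that at least one of the following holds:
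\begin{enumerate}[a)]
\item $p=1$ or $p=\infty$;
\item $\mu$ is real and has constant sign outside some ball;
\item $\mu$ satisfies \eqref{tail};
\item $p\le2$, $q\le p'=p/(p-1)$, and either $n=1$ or $\mu$ is radial.
\end{enumerate}
Then \eqref{up} is equivalent to \eqref{test}. Moreover, $\mu$ characterizes $\B$ if and only if \eqref{taub} and \eqref{test} hold.
\end{enumerate}
\end{theorem}

If $p\in\{1,\infty\}$ and $q\ge1$, then \eqref{test} is \eqref{LMc}. Thus any one of these spaces already forces the condition of \cite{LM}. For $1<p<\infty$ and $q>1$, on the other hand, more kernels are admissible; see Remark \ref{ex}.

One may hope that \eqref{test} always implies \eqref{up}. This is false, and for general mollifiers the range of parameters in Theorem \ref{t2} is optimal.

\begin{proposition}\label{sharp}
Let $s>0$ and $1<p<\infty$. Assume that $n\ge2$, or $p>2$, or $q>p'$. Then there is a smooth, real and even $\rho\in L^1$ with $\int\rho=1$ which satisfies \eqref{test} but not \eqref{up}.
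\end{proposition}

In cases b) and c), the criterion can be checked directly on $\mu$.

\begin{proposition}\label{spatial}
Assume b) or c). Then \eqref{up} holds if and only if $\mu$ satisfies \eqref{tail} and
\begin{align}
&\int y^\alpha\,d\mu(y)=0&&\text{whenever }1\le|\alpha|<s,\label{mom}\\
&\int_1^\infty\Big|\int_{|y|\le R}y^\alpha\,d\mu(y)\Big|^r\,\frac{dR}R<\infty&&\text{whenever }|\alpha|=s.\label{crit}
\end{align}
(Condition \eqref{crit} is void if $s\notin\N$.)
\end{proposition}

This settles the problem for non negative mollifiers in the whole range of parameters.

\begin{corollary}\label{prob}
A probability measure $\mu$ characterizes $\B$ if and only if it is not carried by a hyperplane through the origin, it satisfies \eqref{tail}, and one of the following holds:
\begin{enumerate}
\item $s<1$;
\item $s=1$ and $\int_1^\infty\big|\int_{|y|\le R}y\,d\mu\big|^r\,dR/R<\infty$;
\item $1<s<2$ and $\int y\,d\mu=0$.
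\end{enumerate}
\end{corollary}

\begin{remark}\label{ex}
Let $0<s<2$ and $\rho(y)=c\,(2+|y|)^{-n-s}\log^{-\gamma}(2+|y|)$, with $\int\rho=1$. Then $\rho$ characterizes $\B$ if and only if $\gamma r>1$. For $\gamma=1$ we have $\int|y|^s\rho=\infty$ and \eqref{LMc} fails. Nevertheless, $\rho$ characterizes $\B$ whenever $1<p<\infty$ and $q>1$.
\end{remark}

Outside the cases a)--d), we have no explicit criterion. In Section \ref{rest} we give criteria in terms of operator norms which apply to every mollifier. They decide \eqref{up} when $q\le\pb$, and when $p\le2$ and $q=\infty$. In the other cases they leave undecided at most one value of $s$.

Section \ref{s2} collects notation and tools. Theorem \ref{t1} is proved in Section \ref{s3}, and Theorem \ref{t2} in Section \ref{s4}. Section \ref{s5} contains the proofs of the remaining statements and the discussion of general mollifiers.

\section{Preliminaries}\label{s2}

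Functions are complex valued. We write $\|\cdot\|_u$ for the norm of $L^u(\R^n)$, $u'$ for the conjugate exponent, $g_a=a^{-n}g(\cdot/a)$ and $\widehat\mu(\xi)=\int e^{-iy\cdot\xi}d\mu(y)$. Throughout,
\[
\sigma=\delta_0-\mu,\qquad I=(1/2,1).
\]
Thus $f-f\ast\mu_\ve=f\ast\sigma_\ve$ and $\sigma(\R^n)=0$. The map $\ve\mapsto\|f\ast\sigma_\ve\|_p$ is continuous if $p<\infty$, and lower semicontinuous if $p=\infty$. Implicit constants may depend on $n,s,p,q,\mu$ and on the fixed auxiliary functions.

\subsection{Littlewood-Paley decomposition and $\B$}

Let $\zeta\in\sr$ be real and radial, with $\widehat\zeta=1$ for $|\xi|\le4/3$ and $\widehat\zeta=0$ for $|\xi|\ge3/2$. Set
\[
\va=\zeta-\zeta_2,\qquad\psi=\sum_{|i|\le2}\va_{2^i},\qquad\Delta_kf=f\ast\va_{2^{-k}}\quad(k\in\Z).
\]
Then $\widehat\va$ is supported in $\{2/3\le|\xi|\le3/2\}$ and equals $1$ on $\{3/4\le|\xi|\le4/3\}$. The function $\widehat\psi$ is supported in $\{1/6\le|\xi|\le6\}$ and equals $1$ on $\{1/4\le|\xi|\le4\}$. In particular,
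\begin{equation}\label{repr}
\psi\ast\va_t=\va_t\quad\text{and}\quad\psi_t\ast\va=\va,\qquad\forall\,t\in[1/2,1].
\end{equation}
Since $s>0$, one of the standard equivalent (quasi)norms on $\B$ is \cite{Tr}
\[
\|f\|_{\B}=\|f\|_p+\big\|(2^{ks}\|\Delta_kf\|_p)_{k\in\Z}\big\|_{\ell^q}.
\]
If $\widehat h_k$ is supported in $\{2^k/6\le|\xi|\le6\cdot2^k\}$, then $\Delta_jh_k=0$ for $|j-k|>3$. Hence
\begin{equation}\label{blocks}
\Big\|\sum_{k=1}^M2^{-ks}h_k\Big\|_{\B}\lesssim M^{1/q}\max_k\|h_k\|_p.
\end{equation}

Let $f\in L^p$ and $h=f\ast\sigma_\ve$. As $a\to\infty$, we have $\|h\ast\zeta_a\|_p\le\|f\|_p\|\zeta\ast\sigma_{\ve/a}\|_1\to0$, because $\sigma(\R^n)=0$. Therefore $h=\sum_{k\in\Z}\Delta_kh$ in $\sr'$, and
\begin{equation}\label{LP}
\|h\|_p\le\sum_{k\in\Z}\|\Delta_kh\|_p,\qquad\|h\|_p\lesssim\Big(\sum_{k\in\Z}\|\Delta_kh\|_p^{\pb}\Big)^{1/\pb}.
\end{equation}
For $1<p<\infty$, the second estimate follows from the Littlewood-Paley inequality $\|h\|_p\lesssim\|(\sum|\Delta_kh|^2)^{1/2}\|_p$. One uses $\ell^p\subset\ell^2$ if $p\le2$, and Minkowski's inequality if $p\ge2$.

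\subsection{Discretization}

For $j\in\Z$, let $e_j(f)$ be the $L^q(I)$ (quasi)norm of $t\mapsto2^{js}\|f\ast\sigma_{2^{-j}t}\|_p$. Then
\begin{equation}\label{ej}
E(f)\sim\|(e_j(f))_{j\ge0}\|_{\ell^q},\qquad e_j\big(2^{kn/p}f(2^k\cdot)\big)=2^{ks}e_{j-k}(f).
\end{equation}
For $1\le u\le\infty$ and $l\in\Z$, set
\[
b_l(u)=2^{ls}\|\va\ast\sigma_{2^{-l}}\|_u,\qquad K_l=2^{ls}\,\psi\ast\sigma_{2^{-l}}.
\]
Since $b_l(u)\lesssim2^{ls}$, the summability of the sequence $b(u)$ only depends on large positive $l$. We have the scaling identity
\begin{equation}\label{scal}
\|g_a\ast\sigma_{a\ve}\|_u=a^{-n/u'}\|g\ast\sigma_\ve\|_u.
\end{equation}
Together with \eqref{repr} and the definition of $\psi$, it yields
\begin{equation}\label{comp}
b_l(u)\lesssim2^{ls}\|\psi\ast\sigma_{2^{-l}t}\|_u\quad(t\in I),\qquad\|K_l\|_u\lesssim\sum_{|i|\le2}b_{l+i}(u).
\end{equation}

\begin{lemma}\label{disc}
Let $1\le u\le\infty$, $0<r<\infty$, and let $\eta\in\sr$ satisfy $\int\eta\ne0$. Then
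\[
\int_0^1\frac1{\ve^{sr+1}}\|\eta\ast\sigma_\ve\|_u^r\,d\ve<\infty\iff b(u)\in\ell^r.
\]
In particular, \eqref{test} is equivalent to $b(\pb)\in\ell^r$.
\end{lemma}

\begin{proof}
``$\Longrightarrow$''. Fix $m\in\N$ such that $\widehat\eta\neq0$ on $\{|\xi|\le3\cdot2^{-m}\}$. For $a\in2^mI$ we may write $\va_a=\eta\ast h^a$, where $\widehat{h^a}=\widehat\va(a\,\cdot)/\widehat\eta$ and the $h^a$ are bounded in $L^1$. By \eqref{scal}, $b_l(u)\lesssim2^{ls}\|\eta\ast\sigma_{a2^{-l}}\|_u$. We raise this to the power $r$, integrate in $a$, and sum over $l\ge m$.

``$\Longleftarrow$''. For $t\in I$, by \eqref{scal}, \eqref{LP} and \eqref{repr} we have
\[
2^{js}\|\eta\ast\sigma_{2^{-j}t}\|_u\lesssim2^{js}\sum_{k\in\Z}\|\eta_{1/t}\ast\psi_{2^{-k}}\|_1\|\va_{2^{-k}}\ast\sigma_{2^{-j}}\|_u\le\sum_{k\in\Z}\kappa_k\,b_{j-k}(u),
\]
where $\kappa_k=2^{k(s+n/u')}\sup_{t\in I}\|\eta_{1/t}\ast\psi_{2^{-k}}\|_1$. The sequence $(\kappa_k)$ decays geometrically as $k\to-\infty$, since $s>0$. It also does as $k\to\infty$, since all the moments of $\psi$ vanish. Convolution with such a sequence preserves $\ell^r$.
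\end{proof}

\subsection{Translates and wave packets}

The first device below is classical in multiplier theory \cite{Ho}. We say that points $x_1,\dots,x_J$ \emph{separate} if $\min_{i\ne j}|x_i-x_j|\to\infty$. In that case,
\begin{equation}\label{sep}
\Big\|\sum_iF_i(\cdot-x_i)\Big\|_p\to\big\|(\|F_i\|_p)_i\big\|_{\ell^p},
\end{equation}
for $F_i\in L^p$ if $p<\infty$, and for $F_i\in C_0(\R^n)$ if $p=\infty$.

Next, fix $\chi\in\sr$ with $\widehat\chi\in C_c^\infty$ and $\|\chi\|_p=1$, and let $w_{\xi,L}(x)=L^{-n/p}e^{ix\cdot\xi}\chi(x/L)$. Then $\|w_{\xi,L}\|_p=1$, and the spectrum of $w_{\xi,L}$ shrinks to $\{\xi\}$ as $L\to\infty$. Moreover,
\begin{equation}\label{wave}
\|w_{\xi,L}\ast\sigma_\ve-\widehat\sigma(\ve\xi)\,w_{\xi,L}\|_p\le\int\|\chi(\cdot-\ve y/L)-\chi\|_p\,d|\sigma|(y)\to0\quad\text{as }L\to\infty,
\end{equation}
uniformly for bounded $\ve$.

\section{Proof of Theorem \ref{t1}}\label{s3}

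\begin{proof}
The implication ``$1\Longrightarrow2$'' is clear.

``$2\Longrightarrow3$''. If $\widehat\sigma(t\theta)=0$ for all $t>0$, then $f(x)=e^{i2^k\theta\cdot x}$ satisfies $\|f\|_\infty=1$, $E(f)=0$ and $\|f\|_{B^s_{\infty,q}}\ge2^{ks}$. This contradicts \eqref{low} for large $k$.

``$3\Longrightarrow1$''. Recall Wiener's lemma: if $F\in L^1$ and $\widehat F(\xi_1)\ne0$, then there is some $h\in L^1$ with $\widehat h\widehat F=1$ near $\xi_1$. The same holds for $\sigma$ in place of $F$, since $\widehat\sigma$ locally agrees with the Fourier transform of an $L^1$ function.

Let $\xi_0\in\operatorname{supp}\widehat\va$, and pick $t_0>0$ with $\widehat\sigma(t_0\xi_0)\ne0$. Wiener's lemma at $t_0\xi_0$ provides $h\in L^1$, a neighborhood $U$ of $\xi_0$ and a compact interval $J\subset(0,\infty)$ of positive length such that
\[
\widehat h(t\xi)\,\widehat\sigma(t\xi)=1,\qquad\forall\,\xi\in U,\ \forall\,t\in J.
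\]
By compactness and a partition of unity, $\va$ is a finite sum of functions $\va^i\in\sr$ satisfying $\va^i=\va^i\ast h^i_t\ast\sigma_t$ for every $t\in J_i$, with $h^i$ and $J_i$ as above. Dilating by $2^{-k}$, we find
\[
\|f\ast\va^i_{2^{-k}}\|_p\le\|\va^i\|_1\|h^i\|_1\,\|f\ast\sigma_{2^{-k}t}\|_p,\qquad\forall\,t\in J_i,\ \forall\,k\in\Z.
\]
Choose $k_0$ such that $2^{-k_0}J_i\subset(0,1)$ for every $i$. We multiply by $2^{ks}$, take the $L^q(J_i)$ norm, and then the $\ell^q$ norm over $k\ge k_0$. Since the intervals $2^{-k}J_i$ have bounded overlap, we obtain
\[
\big\|(2^{ks}\|\Delta_kf\|_p)_{k\ge k_0}\big\|_{\ell^q}\lesssim E(f).
\]
The terms with $k<k_0$ contribute at most $C\|f\|_p$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

\begin{proof}
Steps 1 and 2 prove item 1, and Steps 3--5 prove item 2. We denote by $\|\cdot\|_\ast$ the (quasi)norm of $L^q((0,1),d\ve/\ve)$.

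\step{Step 1.} Testing on $M$ frequencies at once.

Assume \eqref{up}. We claim that, with a constant independent of $M\ge1$,
\begin{equation}\label{multi}
\|\ve^{-s}H_M(\ve)\|_\ast\lesssim M^{1/q},\quad\text{where }H_M(\ve)=\Big(\sum_{k=1}^M2^{-ks\pb}\|\psi\ast\sigma_{2^k\ve}\|_{\pb}^{\pb}\Big)^{1/\pb}.
\end{equation}
In each of the three cases below, we apply \eqref{up} and \eqref{blocks} to $f=\sum_{k=1}^M2^{-ks}h_k$, for suitable $h_k$.

\smallskip\noindent{\it Case $1\le p\le2$.} Take $h_k(x)=2^{kn/p}\psi(2^k(x-x_k))$, so that $E(f)\lesssim M^{1/q}$. When the $x_k$ separate, \eqref{sep} gives $\|f\ast\sigma_\ve\|_p\to H_M(\ve)$ for every $\ve$. Fatou's lemma yields \eqref{multi}.

\smallskip\noindent{\it Case $2<p<\infty$.} Let $Q=[-L,L]^n$, with $L\ge1$ an integer, and take
\[
h_k(x)=\sum_{m\in\Z^n\cap2^kQ}\varsigma_{k,m}\,\psi(2^kx-m),
\]
where the $\varsigma_{k,m}$ are independent random signs. We have $\|h_k\|_\infty\lesssim1$ and $\|h_k\|_1\lesssim L^n$, whence $\|h_k\|_p\lesssim L^{n/p}$. Thus $E(f)\lesssim L^{n/p}M^{1/q}$ for every choice of signs. It follows that
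\begin{equation}\label{rand}
\big\|\ve^{-s}\,\mathbb E\|f\ast\sigma_\ve\|_p\big\|_\ast\lesssim L^{n/p}M^{1/q}.
\end{equation}
This is clear if $q\ge1$. If $q<1$, we use Kahane's inequality $(\mathbb E\|X\|)^q\lesssim\mathbb E\|X\|^q$, valid for sums $X$ with random signs in any normed space \cite[Theorem 4.7]{LT}.

Fix $\ve$, and set
\[
G_k=\psi\ast\sigma_{2^k\ve},\qquad S(x)^2=\sum_{k,m}2^{-2ks}|G_k(2^kx-m)|^2.
\]
By the inequalities of Minkowski, Khintchine and H\"older,
\[
\mathbb E\|f\ast\sigma_\ve\|_p\ge\big\|\mathbb E|f\ast\sigma_\ve|\big\|_p\gtrsim\|S\|_p\gtrsim L^{n/p-n/2}\|S\|_{L^2(2Q)}.
\]
For each $k$ there are at least $2^{kn}L^n$ values of $m$. Each of them satisfies $2^{k+1}Q-m\supset Q$, and hence $\int_{2Q}|G_k(2^kx-m)|^2dx\ge2^{-kn}\int_Q|G_k|^2$. Therefore
\[
\mathbb E\|f\ast\sigma_\ve\|_p\gtrsim L^{n/p}\Big(\sum_{k=1}^M2^{-2ks}\int_Q|G_k|^2\Big)^{1/2}.
\]
We insert this in \eqref{rand} and let $L\to\infty$ to obtain \eqref{multi}.

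\smallskip\noindent{\it Case $p=\infty$.} Let $D$ be the countable set of finite linear combinations of characteristic functions of dyadic cubes which take values in $\{z\in\mathbb Q+i\mathbb Q;\,|z|\le1\}$. For $G\in L^1$ we have $\sup_{g\in D}\operatorname{Re}(g\ast G)(0)=\|G\|_1$. Let $(g^i_1,\dots,g^i_M)$, $i\ge1$, be an enumeration of $D^M$, and set $F^i=\sum_k2^{-ks}g^i_k\ast\psi_{2^{-k}}\in\sr$. Then, for every $\ve$,
\begin{equation}\label{norming}
\sup_i\|F^i\ast\sigma_\ve\|_\infty\ge\sum_{k=1}^M2^{-ks}\|\psi_{2^{-k}}\ast\sigma_\ve\|_1=H_M(\ve).
\end{equation}
Take $h_k=\psi_{2^{-k}}\ast\sum_{i\le J}g^i_k(\cdot-x_i)$, so that $f=\sum_{i\le J}F^i(\cdot-x_i)$. If the $x_i$ are far enough apart, the translates $g^i_k(\cdot-x_i)$, $i\le J$, have disjoint supports. Then $\|h_k\|_\infty\le\|\psi\|_1$ and $E(f)\lesssim M^{1/q}$. By \eqref{sep} and Fatou's lemma,
\[
\Big\|\ve^{-s}\max_{i\le J}\|F^i\ast\sigma_\ve\|_\infty\Big\|_\ast\lesssim M^{1/q},
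\]
uniformly in $J$. Letting $J\to\infty$ and using \eqref{norming}, we obtain \eqref{multi}.

\step{Step 2.} Estimate \eqref{multi} implies \eqref{test}.

Write $b_l=b_l(\pb)$. For $\ve=2^{-j}t$ with $t\in I$, \eqref{comp} gives $\ve^{-s}H_M(\ve)\gtrsim(\sum_{k=1}^Mb_{j-k}^{\pb})^{1/\pb}$. Hence
\[
\Big\|\Big(\Big(\sum_{k=1}^Mb_{j-k}^{\pb}\Big)^{1/\pb}\Big)_{j\ge0}\Big\|_{\ell^q}\lesssim M^{1/q}.
\]
The choice $M=1$ shows that $b\in\ell^q$. Now take $M=2m$, and keep only the indices $m<j\le2m$. For these, $j-k$ takes all the values $0,\dots,m$. Thus
\[
m^{1/q}\Big(\sum_{l=0}^mb_l^{\pb}\Big)^{1/\pb}\lesssim m^{1/q},
\]
and so $b\in\ell^{\pb}$. We have proved that $b\in\ell^r$, which is \eqref{test} by Lemma \ref{disc}.

\step{Step 3.} A sufficient condition for \eqref{up}.

Set
\begin{equation}\label{N}
N_l=\sup\{e_l(g\ast\va);\ \|g\|_p\le1\},\qquad l\in\Z.
\end{equation}
We claim that $N\in\ell^r$ implies \eqref{up}. Since $r\le\pb$, \eqref{LP} gives $\|f\ast\sigma_\ve\|_p^r\lesssim\sum_k\|\Delta_kf\ast\sigma_\ve\|_p^r$. Since $r\le q$, the triangle inequality in $L^{q/r}(I)$ then gives
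\begin{equation}\label{sub}
e_j(f)^r\lesssim\sum_{k\in\Z}e_j(\Delta_kf)^r.
\end{equation}
Let $c_k=2^{ks}\|f\ast\psi_{2^{-k}}\|_p$, so that $\|c\|_{\ell^q}\lesssim\|f\|_{\B}$. We have $\Delta_kf=(f\ast\psi_{2^{-k}})\ast\va_{2^{-k}}$, and thus $e_j(\Delta_kf)\le N_{j-k}\,c_k$ by \eqref{ej}. Young's inequality in $\ell^{q/r}$ now yields $E(f)\lesssim\|N\|_{\ell^r}\|c\|_{\ell^q}$.

\step{Step 4.} If $N\in\ell^r$, then \eqref{low} is equivalent to \eqref{taub}.

One implication is Theorem \ref{t1}. For the other one, assume that $\widehat\sigma(t\theta)=0$ for all $t>0$, and let $w=w_{\theta,L}$. For large $L$ we have $w=w\ast\va$, so that $e_l(w)\le N_l$. By \eqref{wave}, $e_l(w)\to0$ as $L\to\infty$, for each $l$. Since $N\in\ell^r$, where $r\le q$ and $r<\infty$, we find that
\[
d_L:=\|(e_l(w))_{l\in\Z}\|_{\ell^q}\to0\quad\text{as }L\to\infty.
\]
The function $f=2^{kn/p}w(2^k\cdot)$ satisfies $\|f\|_p=1$, $\Delta_kf=f$ and $E(f)\lesssim2^{ks}d_L$. Thus \eqref{low} would give $2^{ks}\lesssim1+2^{ks}d_L$ for all $k$ and all large $L$, which is impossible.

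\step{Step 5.} In each of the cases a)--d), \eqref{test} implies $N\in\ell^r$.

By \eqref{repr},
\begin{equation}\label{Kl}
2^{ls}\,g\ast\va\ast\sigma_{2^{-l}t}=g\ast\va\ast(K_l)_t,\qquad\forall\,t\in I.
\end{equation}
Hence $N_l\lesssim\|K_l\|_1$. In view of \eqref{comp}, it suffices in cases a)--c) to know that $b(1)\in\ell^r$. In case a) this is Lemma \ref{disc}, since $\pb=1$. In cases b) and c) it follows from Lemma \ref{disc} and Lemma \ref{moments} below.

In case d), $\pb=p$ and $K_l$ is invariant under $SO(n)$ (no restriction if $n=1$). Since $q\le p'$, \eqref{Kl} and Lemma \ref{dil} below give $N_l\lesssim\|K_l\|_p$. We conclude via \eqref{comp} and Lemma \ref{disc}.

Item 2 follows by combining item 1 with Steps 3--5.
\end{proof}

\begin{lemma}\label{dil}
Let $1\le p\le2$, and let $K\in L^p$ be invariant under $SO(n)$. Then
\[
\big\|\,t\mapsto g\ast\va\ast K_t\,\big\|_{L^{p'}(I;L^p)}\lesssim\|g\|_p\|K\|_p,\qquad\forall\,g\in L^p.
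\]
\end{lemma}

\begin{proof}
Let $P$ denote averaging over $SO(n)$, which is a contraction on every $L^u$. Consider the bilinear map $T(g,K)(t)=g\ast\va\ast(PK)_t$. By Young's inequality, $T$ is bounded from $L^1\times L^1$ into $C(\overline I;L^1)\subset L^\infty(I;L^1)$.

For $\xi\in\operatorname{supp}\widehat\va$ we have $\int_I|\widehat{PK}(t\xi)|^2dt\lesssim\|K\|_2^2$. This follows from Plancherel's theorem, directly if $n=1$ and in polar coordinates if $n\ge2$. Therefore
\[
\int_I\|T(g,K)(t)\|_2^2\,dt=(2\pi)^{-n}\int|\widehat g\,\widehat\va|^2(\xi)\int_I|\widehat{PK}(t\xi)|^2\,dt\,d\xi\lesssim\|g\|_2^2\|K\|_2^2.
\]
By complex interpolation of bilinear maps \cite[Theorems 4.4.1 and 5.1.2]{BL}, $T$ is bounded from $L^p\times L^p$ into $L^{p'}(I;L^p)$.
\end{proof}

\begin{remark}
By Lemma \ref{disc}, \eqref{LMc} means that $b(1)\in\ell^1$. This implies $N\in\ell^1$ for all $p$ and $q$. Thus the proof also contains \cite[Theorem 1.3]{LM}, and extends it to all the measures satisfying \eqref{taub}.
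\end{remark}

\section{Further results}\label{s5}

\subsection{Proofs of Proposition \ref{spatial} and Corollary \ref{prob}}

Both rely on the next lemma, whose proof does not use Section \ref{s4}.

\begin{lemma}\label{moments}
Let $1\le u\le\infty$ and $0<r<\infty$.
\begin{enumerate}
\item If \eqref{tail} holds, then $b(u)\in\ell^r$ if and only if \eqref{mom} and \eqref{crit} hold.
\item If $\mu$ is real, has constant sign outside a ball, and $b(u)\in\ell^r$, then \eqref{tail} holds.
\end{enumerate}
In particular, in cases b) and c) the property $b(u)\in\ell^r$ does not depend on $u$.
\end{lemma}

\begin{proof}
{\it Item 1.} Set $\tau_l=2^{ls}|\mu|(\{|y|>2^l\})$ for $l\ge0$. Then \eqref{tail} means that $\tau\in\ell^r$. Let $d=\lfloor s\rfloor$ and $m_\alpha(R)=\int_{|y|\le R}y^\alpha\,d\sigma(y)$. In the integral $\int\va(x-2^{-l}y)\,d\sigma(y)$, we apply Taylor's formula on the region $|y|\le2^l$. This gives
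\[
2^{ls}\va\ast\sigma_{2^{-l}}=\sum_{|\alpha|\le d}\frac{(-1)^{|\alpha|}}{\alpha!}\,2^{l(s-|\alpha|)}m_\alpha(2^l)\,\partial^\alpha\va+\Omega_l,
\]
where
\[
\|\Omega_l\|_u\lesssim2^{ls}\int\min\big(1,|2^{-l}y|^{d+1}\big)\,d|\sigma|(y)\lesssim2^{-l(d+1-s)}+\sum_{i=0}^l2^{-(l-i)(d+1-s)}\tau_i.
\]
Since $d+1>s$, we have $(\|\Omega_l\|_u)_{l\ge0}\in\ell^r$. The functions $\partial^\alpha\va$ are linearly independent, as one sees on the Fourier side. Thus $b(u)\in\ell^r$ if and only if
\begin{equation}\label{each}
\big(2^{l(s-|\alpha|)}m_\alpha(2^l)\big)_{l\ge0}\in\ell^r\quad\text{for every }|\alpha|\le d.
\end{equation}
If $|\alpha|<s$, then
\[
2^{l(s-|\alpha|)}\int_{|y|>2^l}|y|^{|\alpha|}\,d|\sigma|\lesssim\sum_{i\ge l}2^{-(i-l)(s-|\alpha|)}\tau_i,
\]
and the right-hand side belongs to $\ell^r$. Hence $\int y^\alpha d\sigma$ converges absolutely, and the condition in \eqref{each} holds for this $\alpha$ exactly when the integral vanishes. This is automatic for $\alpha=0$, and is \eqref{mom} otherwise.

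If $|\alpha|=s$, then $|m_\alpha(R)-m_\alpha(2^l)|\le2^s\tau_l$ for $2^l\le R\le2^{l+1}$. Thus the condition in \eqref{each} is equivalent to \eqref{crit}.

\smallskip\noindent{\it Item 2.} By \eqref{repr} and H\"older's inequality, $b_l(\infty)\le\|\psi\|_{u'}b_l(u)$. Hence $b(\infty)\in\ell^r$. Let $\eta\in C_c^\infty(B(0,1))$ be even, with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/2)$. For small $\ve$, the measure $\mu$ has constant sign on the support of $1-\eta(\ve\,\cdot)$. Therefore
\[
\|\eta\ast\sigma_\ve\|_\infty\ge|\eta\ast\sigma_\ve(0)|=\Big|\int(1-\eta(\ve y))\,d\mu(y)\Big|\ge|\mu|(\{|y|>1/\ve\}).
\]
Now \eqref{tail} follows from Lemma \ref{disc} with $u=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spatial}]
By Theorem \ref{t2} and Lemma \ref{disc}, \eqref{up} is equivalent to $b(\pb)\in\ell^r$. It remains to apply Lemma \ref{moments}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prob}]
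We are in case b). For $s<2$, the statement is a rewriting of Theorem \ref{t2} and Proposition \ref{spatial}. If \eqref{taub} holds, then $\mu\ne\delta_0$, and $\int_{|y|\le R}|y|^2d\mu$ increases to a limit in $(0,\infty]$. This rules out \eqref{crit} when $s=2$, and \eqref{mom} when $s>2$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

\begin{proof}
{\it Step 1.} Another necessary condition.

If \eqref{up} holds and $\nu$ is a probability measure on $[1/2,2]$, then
\begin{equation}\label{ray}
\Big\|\ve^{-s}\Big(\int|\widehat\sigma(\ve\lambda e_1)|^p\,d\nu(\lambda)\Big)^{1/p}\Big\|_\ast\le C,
\end{equation}
with $C$ independent of $\nu$. Indeed, if $\nu=\sum_i\nu_i\delta_{\lambda_i}$ is finitely supported, consider
\[
f=\sum_i\nu_i^{1/p}\,w_{\lambda_ie_1,L}(\cdot-x_i).
\]
For large $L$, the spectrum of $f$ lies in $\{1/4\le|\xi|\le4\}$, and thus $E(f)\lesssim\|f\|_p$. We let the $x_i$ separate, and then let $L\to\infty$. Estimate \eqref{ray} follows from \eqref{sep}, \eqref{wave} and Fatou's lemma. The case of a general $\nu$ is obtained by weak approximation and Fatou's lemma.

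\step{Step 2.} Construction of $\rho$.

Let $v=\max(p,q)$. When $n=1$, our assumption says precisely that $v>\pb\,'$. Fix a real function $\omega\in C_c^\infty((-1/8,1/8))$ equal to $1$ on $[-1/16,1/16]$. With $R_l=2^{ls}$, set
\[
\begin{aligned}
\omega_l(\xi)&=\omega(R_l(\xi-1)),&a_l&=l\,R_l^{1/v},&&\text{if }n=1,\\
\omega_l(\xi)&=\omega(\xi_1-1)\prod_{i=2}^n\omega(R_l\xi_i),&a_l&=l,&&\text{if }n\ge2,
\end{aligned}
\]
and $\Theta_l(\xi)=\omega_l(\xi)+\omega_l(-\xi)$. There is some $l_0\ge2$ such that $\Theta_l$ is supported in $\{3/4\le|\xi|\le4/3\}$ for $l\ge l_0$. By scaling, $\|\mathcal F^{-1}\Theta_l\|_u\lesssim R_l^{-1/u'}$. Define $\rho$ by
\[
\widehat\rho(\xi)=\widehat\zeta(\xi)-\sum_{l\ge l_0}2^{-ls}a_l\,\Theta_l(2^l\xi).
\]
Since $v>1$, we have $\sum2^{-ls}a_l<\infty$, and so $\rho\in L^1$. Clearly $\rho$ is smooth, real and even, and $\int\rho=1$.

For $l\ge l_0$ we have $2^{ls}\widehat\va(\xi)\widehat\sigma(2^{-l}\xi)=a_l\Theta_l(\xi)$. Thus $b_l(\pb)\lesssim a_lR_l^{-1/\pb\,'}$. This decays geometrically, since $\pb>1$ and, when $n=1$, $v>\pb\,'$. By Lemma \ref{disc}, \eqref{test} holds.

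\step{Step 3.} Failure of \eqref{ray}.

We have $\widehat\sigma(2^{-l}\lambda e_1)=2^{-ls}a_l$ for $|\lambda-1|\le1/16$ if $n\ge2$, and for $|\lambda-1|\le1/(16R_l)$ if $n=1$. Let $X$ denote the left-hand side of \eqref{ray}.
\begin{itemize}
\item If $n\ge2$, take $\nu=\delta_1$. Then $X\gtrsim a_l=l$.
\item If $n=1$ and $v=q$, take $\nu=\delta_1$. Then $X\gtrsim a_lR_l^{-1/q}=l$.
\item If $n=1$ and $v=p$, let $\nu$ be uniform on $[1/2,2]$. For $\ve\in2^{-l}[3/4,1]$, the set of $\lambda$ such that $|2^l\ve\lambda-1|\le1/(16R_l)$ has $\nu$-measure $\gtrsim1/R_l$. Hence $X\gtrsim a_lR_l^{-1/p}=l$.
\end{itemize}
Since $l\ge l_0$ is arbitrary, $X=\infty$ and \eqref{up} fails.
\end{proof}

\subsection{General mollifiers}\label{rest}

Beyond the range of Theorem \ref{t2}, the test function $\eta$ has to be replaced by a larger family of functions. Let $A_l$ be the norm of $g\mapsto2^{ls}g\ast\va\ast\sigma_{2^{-l}}$ on $L^p$, and let $N_l$ be as in \eqref{N}. The quantity $2^{-ls}N_l$ does not depend on $s$, and we set
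\[
s_\ast=s_\ast(\mu,p,q)=\liminf_{l\to\infty}\Big(-\frac1l\log_2\big(2^{-ls}N_l\big)\Big)\in[0,\infty].
\]

\begin{proposition}\label{gen}
Let $\mu$ be any mollifier.
\begin{enumerate}
\item If $q\le\pb$, then \eqref{up} holds if and only if $E(g)\lesssim\|g\|_p$ for all $g\in L^p$ with spectrum in $\{1/2\le|\xi|\le2\}$.
\item If $p\le2$ and $q=\infty$, then \eqref{up} holds if and only if $A\in\ell^p$.
\item Let $p$ and $q$ be arbitrary. If $s<s_\ast$, then $\mu$ characterizes $\B$ if and only if \eqref{taub} holds. If $s>s_\ast$, then \eqref{up} fails.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Item 1.} Necessity is clear. Conversely, the assumption and the bound $e_l(g)\lesssim2^{ls}\|g\|_p$ give $\sum_{l\in\Z}e_l(g)^q\lesssim\|g\|_p^q$ for the functions $g$ in question. By \eqref{ej}, $\sum_je_j(\Delta_kf)^q\lesssim2^{ksq}\|\Delta_kf\|_p^q$. It remains to sum \eqref{sub}, in which $r=q$, over $j$.

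{\it Item 2.} Here $r=p$. The norm of a convolution operator on $L^p$ is invariant under dilations of its kernel. Hence \eqref{Kl} and the definition of $\psi$ give $N_l\lesssim\sum_{|i|\le2}A_{l+i}$, and sufficiency follows from Step 3 in Section \ref{s4}.

Conversely, assume \eqref{up}. Let $\|g_k\|_p\le1$ and $h_k(x)=2^{kn/p}(g_k\ast\va)(2^k(x-x_k))$. By \eqref{blocks}, the function $f=\sum_{k=1}^M2^{-ks}h_k$ satisfies $2^{Ms}\|f\ast\sigma_{2^{-M}}\|_p\lesssim1$. We let the $x_k$ separate and take the supremum over the $g_k$. This gives $\sum_{l=0}^{M-1}A_l^p\lesssim1$. Finally, $A_l\lesssim2^{ls}$ for $l<0$.

{\it Item 3.} If $s<s_\ast$, then $N_l$ decays geometrically as $l\to\pm\infty$, and Steps 3 and 4 in Section \ref{s4} apply. If $s>s_\ast$, then $(N_l)_{l\ge0}$ is unbounded. On the other hand, \eqref{up} would imply $e_l(g\ast\va)\lesssim E(g\ast\va)\lesssim\|g\|_p$ for all $l\ge0$.
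\end{proof}

\begin{remark}
The next example suggests that no elementary description is to be expected for $W^{s,p}$ with $p>2$, even for radial kernels. For $\beta$ large, the formula
\[
\widehat\rho(\xi)=\widehat\zeta(\xi)-\sum_{l=10,20,\dots}2^{-l\beta}\,\widehat\psi(2^l\xi)\,e^{i4^l|\xi|}
\]
defines a radial mollifier in $L^1$. If $q=p$ and $l=10,20,\dots$, then $2^{l(\beta-s)}N_l$ is the norm of $g\mapsto e^{i2^lt\sqrt{-\Delta}}(g\ast\va)$ from $L^p(\R^n)$ to $L^p(I\times\R^n)$. The growth of this norm is the subject of the local smoothing problem for the wave equation \cite{So}.
\end{remark}

\end{document}
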